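# On the Dirac spectrum of a point electron in Kerr–Newman spacetimes with closed timelike curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectrum of the Dirac hamiltonian is determined, for Newton's constant $G>0$, on the Kerr–Newman spacetime with a naked singularity and on the region beyond the Cauchy horizon of a subextremal Kerr–Newman black hole. Both contain closed timelike curves, and the conserved Dirac form is indefinite. Each azimuthal sector has infinitely many non-real eigenvalues, which obey a Weyl law. Apart from finitely many real eigenvalues, they are the only obstruction to quantum mechanics: the orthogonal complement of all these modes is a Hilbert space under the Dirac form, and the hamiltonian is self-adjoint on it. Under explicit conditions that hydrogen satisfies, no real eigenvalue has to be removed, the non-real ones have modulus at least of order $1/G$, and the bound states are labeled by winding numbers and depend analytically on $G$ down to $G=0$.

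## 1 Introduction

Dirac's equation on the Kerr–Newman spacetimes has been known to separate since the work of Chandrasekhar and Page [6, 18]. Outside the event horizon of a black hole it defines a self-adjoint hamiltonian, whose spectral theory was developed by Finster, Kamran, Smoller and Yau [11] and by Winklmeier and Yamada [20], among others. The mass, charge and spin of an atomic nucleus, however, belong to the naked singularity sector. Pekeris [19] proposed this sector as a general-relativistic model of hydrogen.

There the usual framework fails. Carter [5] found that near the ring singularity the orbits of the axial Killing field are closed timelike curves. We call the region they fill the *time machine*. The slices of constant time are not spacelike in it, so the flux of the Dirac current through them is not a norm. The same happens beyond the Cauchy horizon of a black hole.

Rigorous spectral theory has so far avoided this difficulty. Finster and Röken [12] cut the Kerr spacetime off by a boundary behind the Cauchy horizon. Kiessling and Tahvildar-Zadeh [16] passed to the zero-gravity limit (z$G$KN), in which the time machine disappears. Kiessling, Ling and Tahvildar-Zadeh [15] then classified the z$G$KN bound states by winding numbers, under smallness conditions. They noted that no definitive treatment was known for $G>0$, either inside the black hole or in the naked sector.

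The time machine is not expected to be harmless. Dotti, Gleiser and Ranea-Sandoval [9] found infinitely many growing solutions of the massless Teukolsky equations in the corresponding Kerr regions, and suggested that the time machine causes them. Their argument uses azimuthal number zero and purely imaginary frequencies, and this reduction is not available for the half-odd azimuthal numbers of a Dirac electron. Bachelot [1] studied uniqueness, resonant states and scattering for scalar waves on model spacetimes that violate causality. These works leave open how many growing Dirac modes there are, whether a unitary theory exists in spite of them, and whether the z$G$KN spectrum approximates anything at $G>0$.

In this paper we answer these three questions. The main observation is that, for large energy $E$, the Dirac equation is close to a block system in which only $E^2$ matters. For imaginary $E$ the time machine acts in that system as a potential well. We count the resulting modes and show that, up to finitely many dimensions, they account for all the indefiniteness of the Dirac form.

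Several of our tools have well-known antecedents. The sign type of a spectral point is a standard notion of Krein space theory, see [4]. Comparing eigenvalue counts through determinants goes back to Keldysh, Markus and Matsaev, see [17]. Our norm equivalence is an analogue of results for second-order problems with indefinite weights [3, 7]. The use of Prüfer winding numbers is taken from [15, 16].

## 2 Statement of problem and main results

### 2.1 The Kerr–Newman spacetime and the Dirac equation

We set $\hbar=c=1$. For a source of mass $M_0>0$, charge $Q_0$ and ring radius $a>0$, put
$$M=GM_0,\quad Q=\sqrt G\,|Q_0|,\quad \Delta=r^2-2Mr+a^2+Q^2,\quad \varrho^2=r^2+a^2\cos^2\theta .$$
The metric and four-potential are
$$ds^2=\frac{\Delta}{\varrho^2}(dt-a\sin^2\theta\,d\varphi)^2-\frac{\sin^2\theta}{\varrho^2}\big(a\,dt-(r^2+a^2)d\varphi\big)^2-\varrho^2\Big(\frac{dr^2}{\Delta}+d\theta^2\Big),$$
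$$\mathbf A=-\frac{Q_0r}{\varrho^2}(dt-a\sin^2\theta\,d\varphi).$$
The test particle has mass $m>0$, and $\gamma$ is the product of its charge with $Q_0$. We treat two cases.

- **(N)** The naked singularity: $M^2<a^2+Q^2$ and $r\in\mathbb R$. We assume $|\gamma|\ne mM$, so that the electric and gravitational forces do not cancel exactly. Put $\Sigma=(-\infty,-m]\cup[m,\infty)$.
- **(I)** The inner region of a black hole: $M^2>a^2+Q^2$ and $-\infty<r<M-\sqrt{M^2-a^2-Q^2}$. Put $\Sigma=\mathbb R$.

Define $x\in\mathbb R$ by $dx/dr=(r^2+a^2)/\Delta$, with $x=0$ at $r=0$. On $X=\mathbb R_x\times(0,\pi)_\theta$ let
$$f=\frac{\sqrt\Delta}{r^2+a^2},\qquad q=\frac{a\kappa+\gamma r}{r^2+a^2},\qquad \nu=af\sin\theta,\qquad s_\pm=1\pm\nu,$$
where $\kappa\in\mathbb Z+\frac12$. We use the five anticommuting Hermitian involutions
$$\alpha_1=\sigma_2\otimes1,\quad \alpha_2=-\sigma_1\otimes\sigma_2,\quad \alpha_3=\sigma_1\otimes\sigma_1,\quad \alpha_4=\sigma_3\otimes 1,\quad \alpha_5=\sigma_1\otimes\sigma_3 .$$

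Apply Chandrasekhar's diagonal rescaling of the bispinor, multiply by $\sqrt{\sin\theta}$, and make a constant unitary change of basis. The Dirac equation for fields proportional to $e^{i\kappa\varphi}$ then reads (see [11, §2], and [15, §2] for the sign conventions)
$$iS\,\partial_t\psi=D\psi,\qquad S=1+\nu\alpha_3, \tag{1}$$
$$D=-i\alpha_1\partial_x+f\Big(-i\alpha_2\partial_\theta+\frac{\kappa}{\sin\theta}\alpha_3+mr\,\alpha_4+ma\cos\theta\,\alpha_5\Big)+q .$$
The coefficients are smooth at the ring $r=0$, $\theta=\pi/2$. As in [15, 16], we require the equation to hold there too.

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2=L^2(X,dx\,d\theta;\mathbb C^4)$, with products antilinear in the first slot. The conserved *Dirac form* is
$$[\phi|\psi]=\langle\phi,S\psi\rangle .$$
The matrix $S$ has eigenvalues $s_\pm$. It is therefore indefinite exactly on $\mathcal T=\{\nu>1\}$, which is the set where $\partial_\varphi$ is timelike.

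The polynomial
$$(r^2+a^2)^2-a^2\Delta=r^4+a^2(r^2+2Mr-Q^2)$$
is strictly convex and takes negative values near $r=0$, so it has two simple real roots. Hence $\mathcal T$ is nonempty, has compact closure in $X$, and $\nabla\nu\neq0$ on $\{\nu=1\}$.

### 2.2 The hamiltonian

Let $\mathcal K$ be the Hilbert space of measurable $\psi$ with $\|\psi\|_{\mathcal K}=\||S|^{1/2}\psi\|<\infty$. With the Dirac form it is a Krein space. Note that $L^2\subset\mathcal K$ and $S\mathcal K\subset L^2$. By Lemma 3.1 below, $D$ has a self-adjoint closure in $L^2$, also denoted by $D$. We define
$$H=S^{-1}D,\qquad \operatorname{Dom}H=\{\psi\in\operatorname{Dom}D:\ D\psi\in S\mathcal K\}.$$

This operator is densely defined and symmetric for the Dirac form. By elliptic regularity, its domain contains every locally integrable $\psi\in\mathcal K$ with $D\psi\in S\mathcal K$ in the sense of distributions. Thus no boundary condition has been chosen on $\partial\mathcal T$. The eigenvectors of $H$ are the nonzero elements of the kernel of $P(E)=D-ES$.

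**Definition.** An eigenvalue is *regular* if $[\psi|\psi]>0$ for all its eigenvectors, and *exceptional* otherwise.

For $\psi\in\operatorname{Dom}D$ we have
$$\operatorname{Im}E\;[\psi|\psi]=-\operatorname{Im}\langle\psi,P(E)\psi\rangle, \tag{2}$$
so every non-real eigenvalue is exceptional.

A *solution* of (1) is a $\psi\in C(\mathbb R;\mathcal K)$ such that $i\frac d{dt}[\phi|\psi(t)]=[H\phi|\psi(t)]$ for all $\phi\in\operatorname{Dom}H$.

### 2.3 Separation of variables and the Prüfer transformed system

The angular operator is
$$T(E)=\mathfrak a-aE\sin\theta\,\sigma_1+ma\cos\theta\,\sigma_3,\qquad \mathfrak a=i\sigma_2\partial_\theta+\frac{\kappa}{\sin\theta}\sigma_1 .$$
It does not depend on $G$. We use the following facts from [2]. The operator $\mathfrak a$ is essentially self-adjoint on $C_c^\infty(0,\pi)$, has compact resolvent, and satisfies $\mathfrak a^2\ge(|\kappa|+\frac12)^2$. For real $E$ the eigenvalues $\lambda(E)$ of $T(E)$ are simple and analytic in $E$. We label these branches by $N_\Theta\in\mathbb Z$ as in [15].

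For real $E$, expansion in the normalized eigenfunctions $Y$ of $T(E)$ shows that $\ker P(E)$ is spanned by *bound states* $R(x)\otimes Y(\theta)$, where $R\in L^2(\mathbb R)$ solves
$$-i\sigma_2\,\partial_xR=AR,\qquad A=E-q-f(\lambda\sigma_1+mr\sigma_3). \tag{3}$$
The Wronskian of (3) is constant, so such an $R$ is unique up to a factor and can be taken real. Writing $R=|R|(\cos\frac\Omega2,\sin\frac\Omega2)^T$ gives
$$\partial_x\Omega=-2\,\frac{R\cdot AR}{|R|^2}=2f(mr\cos\Omega+\lambda\sin\Omega)+2q-2E. \tag{4}$$
In case (N), a bound state with $|E|<m$ has a *winding number* $N_\Omega\in\mathbb Z$, defined by
$$\Omega(-\infty)=-\pi+\arccos(E/m),\qquad \Omega(+\infty)=-\arccos(E/m)-2\pi N_\Omega .$$

### 2.4 Statement of main results

The first two theorems hold in both cases, for every $\kappa$, without smallness conditions.

**Theorem 2.1.** *The spectrum of $H$ is symmetric about the real axis. It consists of $\Sigma$, which contains no eigenvalue, and of isolated eigenvalues of finite algebraic multiplicity. The exceptional eigenvalues have no finite accumulation point and satisfy*
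$$|\operatorname{Re}E|\le C(1+|E|)^{2/3}.$$
*The number $n(\Lambda)$ of eigenvalues with $\operatorname{Im}E>0$ and $|E|\le\Lambda$, counted with algebraic multiplicity, obeys*
$$n(\Lambda)=\frac{\mathcal V}{2\pi}\Lambda^2+o(\Lambda^2),\qquad \mathcal V=\iint_{\mathcal T}\Big(a^2\sin^2\theta-\frac{(r^2+a^2)^2}{\Delta}\Big)\frac{dr\,d\theta}{\sqrt\Delta}>0 .$$

Geometrically, $\mathcal V$ is the integral of $|g^{tt}|$ over a meridional section of the time machine. The growth rates $\operatorname{Im}E$ are unbounded, so the unrestricted Cauchy problem is ill-posed for every $G>0$.

Let $\mathcal U\subset\mathcal K$ be the closed span of the root vectors (generalized eigenvectors) of the non-real eigenvalues. Let $\mathcal F$ be the span of those of the real exceptional eigenvalues. By Theorem 2.1, $\mathcal F$ is finite-dimensional, and it is trivial in case (I). Put
$$\mathcal H=\{\psi\in\mathcal K:\ [\phi|\psi]=0\ \text{ for all }\phi\in\mathcal F+\mathcal U\}.$$

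**Theorem 2.2.**

- *We have $\mathcal K=\mathcal H\oplus\mathcal F\oplus\mathcal U$, and the sum is orthogonal for the Dirac form.*
- *There is $c>0$ such that $[\psi|\psi]\ge c\|\psi\|^2_{\mathcal K}$ on $\mathcal H$. Thus $\mathcal H$ is a Hilbert space under the Dirac form.*
- *The restriction of $H$ to $\mathcal H$ is self-adjoint. Its spectrum consists of $\Sigma$ and the regular eigenvalues.*
- *A solution of (1) is determined by $\psi(0)$. A solution with $\|\psi(t)\|_{\mathcal K}=O(e^{\epsilon|t|})$ for every $\epsilon>0$ exists if and only if $\psi(0)\in\mathcal H\oplus\mathcal F$. On $\mathcal H$ the evolution is unitary.*

The orthogonal sum of the spaces $\mathcal H$ over all $\kappa$ therefore carries a self-adjoint Dirac hamiltonian. The last theorem identifies its discrete levels.

**Theorem 2.3.** *In case (N), every triple $(N_\Theta,N_\Omega,\kappa)\in\mathbb Z\times\mathbb Z\times(\mathbb Z+\frac12)$ is realized by a bound state with $|E|<m$. Suppose in addition that*
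$$2M\le Q,\qquad 50\,(1+ma+|\gamma|)\,Q\le a,\qquad mM<|\gamma| . \tag{5}$$
*Then the following hold for all $\kappa$.*

- *There is no exceptional eigenvalue with $|E|\le E_*:=a/(1000\,GQ_0^2)$, and $\mathcal F=\{0\}$.*
- *Each triple is realized by exactly one bound state, up to a factor. Its energy increases strictly with $N_\Omega$.*
- *With $a,m,\gamma,M_0,Q_0$ fixed, this energy is real-analytic in $G$ on the interval given by (5), including $G=0$. At $G=0$ it is the z$G$KN eigenvalue with the same triple.*

For hydrogen, $a\approx10^{-16}$ m, $Q\approx1.4\cdot10^{-36}$ m, $M\approx1.2\cdot10^{-54}$ m, $ma\approx3\cdot10^{-4}$ and $|\gamma|\approx1/137$. Condition (5) then holds by a wide margin, and $E_*$ exceeds $10^{17}$ Planck energies.

## 3 Proof of Theorem 2.1

In Sections 3 and 4 we fix $\kappa$ and a unit of length. The constants $c,C>0$ may depend on $\kappa$ and on the parameters.

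### 3.1 Bounded energies

**Lemma 3.1.** *The operator $D$ is essentially self-adjoint on $C_c^\infty(X)$, and its graph norm is equivalent to $\|\psi\|+\|\partial_x\psi\|+\|f\mathfrak a\psi\|$. Bounded matrix functions that tend uniformly to zero as $|x|\to\infty$, such as $S-1$, are $D$-compact. The essential spectrum of $D$ is $\Sigma$.*

*Proof.* The operator $D$ is a bounded symmetric perturbation of $D_*=-i\alpha_1\partial_x+f\sigma_1\otimes\mathfrak a$. Diagonalizing $\mathfrak a$ turns $D_*$ into a direct sum of one-dimensional Dirac operators with bounded potentials. This gives essential self-adjointness. From $D_*^2=-\partial_x^2+f^2\mathfrak a^2-f_x\,\sigma_3\otimes\mathfrak a$ we get
$$\|D_*\psi\|^2\ge\|\partial_x\psi\|^2+\tfrac12\|f\mathfrak a\psi\|^2-\tfrac12\|(f_x/f)\psi\|^2 .$$
Since $f_x/f$ is bounded and $\mathfrak a$ has compact resolvent, the claims on the graph norm and on compactness follow.

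In case (N), $D-D_*-mrf\alpha_4$ is $D$-compact, and
$$\|(D_*+mrf\alpha_4)\psi\|^2\ge\int\Big(m^2r^2f^2-m|(rf)_x|-\tfrac12(f_x/f)^2\Big)|\psi|^2 .$$
The bracket tends to $m^2$ as $|x|\to\infty$, so there is no essential spectrum in $(-m,m)$.

In both cases, a Weyl sequence for any $E\in\Sigma$ is obtained from a plane wave in one eigenspace of $\mathfrak a$, cut off to long intervals that recede to $x=+\infty$. ∎

These are also Weyl sequences for $H$. Hence $\Sigma\subset\sigma(H)$.

**Lemma 3.2.** *No point of $\Sigma$ is an eigenvalue.*

*Proof.* Let $R\neq0$ be a real solution of (3). In case (I), $|\partial_x\log|R||\le f(|\lambda|+m|r|)$ is integrable at $x=+\infty$, so $R\notin L^2$ (compare [11, Lemma 3.1]).

In case (N), the eigenvalues of $A$ are
$$E\mp m+\frac{\pm mM-\gamma}{r}+O(r^{-2})\qquad(|r|\to\infty). \tag{6}$$
Let $E\ge m$, and go to the end where $(mM-\gamma)/r>0$. There $|r|A\ge c$ for large $|r|$. The matrix $A$ is analytic in $1/|r|$ and has a nonnegative limit, so $\partial_{|r|}(|r|A)\ge-Cr^{-2}$. By (3), the function $e=|r|\,R\cdot AR$ satisfies
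$$\partial_{|r|}e=R\cdot\partial_{|r|}(|r|A)R\ge-Cr^{-2}e .$$
Thus $e\ge c$, so $|R|^2\ge c/|r|$ and $R\notin L^2$. For $E\le-m$, use $-A$ at the end where $(mM+\gamma)/r>0$. ∎

**Lemma 3.3.** *Suppose that $E_0\in\mathbb C$ is not an exceptional eigenvalue. Then for $E$ near $E_0$ and $\psi\in\operatorname{Dom}D$,*
$$[\psi|\psi]\ge c\|\psi\|^2-C\|P(E)\psi\|^2 .$$

*Proof.* Otherwise there are $E_n\to E_0$ and unit vectors $\psi_n$ with $P(E_n)\psi_n\to0$ and $\limsup[\psi_n|\psi_n]\le0$. A subsequence converges weakly in $\operatorname{Dom}D$ to some $\psi\in\ker P(E_0)$. Since $S-1$ is $D$-compact,
$$[\psi_n|\psi_n]\to1-\|\psi\|^2+[\psi|\psi].$$
This limit is positive whether or not $\psi=0$, a contradiction. ∎

### 3.2 An estimate for large energies

Write $E=z/h$ with $h>0$ small. Fix an open rectangle $U$ with compact closure in $X$ that contains $\{\nu\ge\frac12\}$.

The matrix $\alpha_3$ commutes with $S$ and anticommutes with the principal part of $D$. It fails to anticommute with the unbounded term $f\kappa\alpha_3/\sin\theta$, so we rotate it near the axis. Choose a smooth $\vartheta_0$ equal to $\pi/2$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put
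$$\Gamma=\alpha_3\cos\vartheta+\alpha_5\sin\vartheta,\qquad\vartheta=\vartheta_0(h^{-1/2}\sin\theta).$$
Then $\Gamma^2=1$, $\Gamma=\alpha_3$ on $U$, and
$$D\Gamma+\Gamma D=-if\alpha_2(\partial_\theta\Gamma)+\frac{2f\kappa\cos\vartheta}{\sin\theta}+2fma\cos\theta\sin\vartheta+2q\Gamma .$$
This matrix is $O(h^{-1/2})$ on $X$ and $O(1)$ on $U$. In particular, $\Gamma$ preserves $\operatorname{Dom}D$.

Define
$$D_0=\tfrac12(D-\Gamma D\Gamma),\qquad S_0=1+\nu\Gamma .$$
The operator $D_0$ is self-adjoint on $\operatorname{Dom}D$, anticommutes with $\Gamma$, and is independent of $h$ on $U$. For $0\le\tau\le1$ put
$$D_\tau=(1-\tau)D_0+\tau D,\qquad S_\tau=(1-\tau)S_0+\tau S,\qquad P_\tau(z)=hD_\tau-zS_\tau .$$
Thus $P_1(z)=hP(z/h)$.

Write $\psi_\pm=\frac12(1\pm\Gamma)\psi$, and introduce the weights
$$\omega=(s_-^2+h^{4/3})^{1/4},\qquad W\psi=\psi_++\omega\psi_- .$$
As matrices, uniformly in $h$,
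$$c\,W^2\le|S|+h^{2/3}\le C\,W^2. \tag{7}$$
The matrices $h(D-D_0)$ and $S-S_0$ are $O(h)$ on $U$, where $W^2\ge h^{2/3}$. They are $O(h^{1/2})$ off $U$, where $W\ge c$. Hence
$$\|W^{-1}h(D-D_0)W^{-1}\|+\|W^{-1}(S-S_0)W^{-1}\|\le Ch^{1/3}. \tag{8}$$

**Proposition 3.4.** *There is $C_0$ with the following property. For small $h$, $0\le\tau\le1$, $\frac14\le|z|\le4$, $|\operatorname{Re}z|\ge C_0h^{1/3}$ and $\psi\in\operatorname{Dom}D$,*
$$\langle\psi,S_\tau\psi\rangle\ge c\|W\psi\|^2-C|\operatorname{Re}z|^{-2}\|W^{-1}P_\tau(z)\psi\|^2. \tag{9}$$

*Proof.* Let $F=P_0(z)\psi$, that is,
$$hD_0\psi_-=zs_+\psi_++F_+,\qquad hD_0\psi_+=zs_-\psi_-+F_- . \tag{10}$$
Put $\varepsilon=\|W^{-1}F\|$, $\delta=\|\psi_+\|+\varepsilon$ and $w=\|\omega\psi_-\|$. The first equation gives $\|hD_0\psi_-\|\le C\delta$. We claim that $w\le C\delta$.

The function $g=s_-/\omega^2$ satisfies $|g|\le1$ and $h|\nabla g|\le Ch^{1/3}\le C\omega$. Pairing the second equation with $g\psi_-$ gives
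$$|z|\int\frac{s_-^2}{\omega^2}|\psi_-|^2\le\|hD_0(g\psi_-)\|\,\|\psi_+\|+w\varepsilon\le C\delta(\delta+w).$$
Where $|s_-|\ge h^{2/3}$ we have $s_-^2/\omega^2\ge\omega^2/2$. So this bounds the contribution of that region to $w^2$.

The remaining layer is foliated by regular level curves of $s_-$ inside $U$. The coarea formula, the trace inequality and interior ellipticity of $D_0$ give
$$\int_{|s_-|<h^{2/3}}|\psi_-|^2\le Ch^{2/3}\|\psi_-\|\big(\|D_0\psi_-\|+\|\psi_-\|\big).$$
In the layer $\omega^2\le2h^{2/3}$, and in any case $\|\psi_-\|\le h^{-1/3}w$. The layer therefore contributes at most $Cw\delta+Ch^{2/3}w^2$ to $w^2$. This proves the claim, and so
$$\|W\psi\|\le C(\|\psi_+\|+\varepsilon).$$

Next let $p_\pm=\int s_\pm|\psi_\pm|^2$. Since $D_0$ anticommutes with $\Gamma$,
$$\operatorname{Re}\langle\Gamma\psi,F\rangle=-\operatorname{Re}z\,(p_+-p_-).$$
Consequently
$$\langle\psi,S_0\psi\rangle=2p_+-(p_+-p_-)\ge2\|\psi_+\|^2-\frac{\varepsilon\|W\psi\|}{|\operatorname{Re}z|}\ge c\|W\psi\|^2-\frac{C\varepsilon^2}{|\operatorname{Re}z|^2}.$$
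This is (9) for $\tau=0$. By (8), passing to general $\tau$ costs at most
$$C\big(h^{1/3}+h^{2/3}|\operatorname{Re}z|^{-2}\big)\|W\psi\|^2,$$
which is absorbed when $C_0$ is large and $h$ is small. ∎

For non-real $z$, the operator $P_\tau(z)$ is a relatively compact perturbation of $hD_\tau-z$. It is therefore Fredholm of index zero. Moreover,
$$|\operatorname{Im}z|\,|\langle\psi,S_\tau\psi\rangle|\le\|W\psi\|\,\|W^{-1}P_\tau(z)\psi\| .$$
For non-real $z$ as in Proposition 3.4, it follows that $P_\tau(z)$ is invertible and
$$\|WP_\tau(z)^{-1}W\|\le C\big(|\operatorname{Re}z|^{-1}+|\operatorname{Im}z|^{-1}\big). \tag{11}$$

### 3.3 Location of the spectrum

By Lemma 3.1, $P(E)$ is a holomorphic Fredholm family on $\mathbb C\setminus\Sigma$. By (11) it is invertible somewhere in each half-plane. The analytic Fredholm theorem shows that
$$(H-E)^{-1}=P(E)^{-1}S$$
is meromorphic on $\mathbb C\setminus\Sigma$, with Riesz projections $\Pi_E$ of finite rank.

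Since $P(E)^*=P(\bar E)$, the spectrum is symmetric about $\mathbb R$. For the same reason, the adjoints of $(H-E)^{-1}$ and $\Pi_E$ with respect to the Dirac form are $(H-\bar E)^{-1}$ and $\Pi_{\bar E}$.

Exceptional eigenvalues are isolated, by Lemma 3.2. They accumulate at no other point, by Lemma 3.3. Finally, apply (9) with $\tau=1$ and $h=1/|E|$ to an eigenvector with $[\psi|\psi]\le0$. This gives $|\operatorname{Re}E|<C_0|E|^{2/3}$ for all large exceptional eigenvalues.

Only the Weyl law remains to be proved.

### 3.4 Counting eigenvalues of the block system

We call $z$ an eigenvalue of $P_\tau$ if $\ker P_\tau(z)\ne0$. Its algebraic multiplicity is defined by the Jordan chains $P_\tau(z)\psi_j=S_\tau\psi_{j-1}$. For $\tau=1$ this is the algebraic multiplicity of $z/h$ as an eigenvalue of $H$.

**Proposition 3.5.** *The eigenvalues of $P_0$ in the upper half-plane are purely imaginary and have no nontrivial Jordan chains. For fixed $0<\zeta_1<\zeta_2$, their number in $i[\zeta_1,\zeta_2)$ is*
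$$\frac{\mathcal V}{2\pi h^2}(\zeta_2^2-\zeta_1^2)+o(h^{-2}).$$

*Proof.* Let $\psi\ne0$ solve (10) with $F=0$. Then $\bar zp_+=zp_-$. Also $p_+>0$, because $\psi_+=0$ would force $s_-\psi_-=0$. Hence $z=i\zeta$ with $\zeta>0$, and $p_-=-p_+$.

Now $\Gamma\psi\in\ker P_0(\bar z)$ and $\langle\Gamma\psi,S_0\psi\rangle=2p_+\ne0$. So $S_0\psi$ is not in the range of $P_0(z)$, which excludes Jordan chains.

Eliminating $\psi_+$ identifies $\ker P_0(i\zeta)$ with the kernel of the self-adjoint operator $L_\zeta$ given by the closed form
$$\ell_\zeta[\phi]=(h/\zeta)^2\|s_+^{-1/2}D_0\phi\|^2+\langle\phi,s_-\phi\rangle,\qquad\phi\in\operatorname{Dom}D,\quad\Gamma\phi=-\phi .$$
By Lemma 3.1, the essential spectrum of $L_\zeta$ lies in $[1,\infty)$. Its min-max values are continuous and nonincreasing in $\zeta$. Since $D_0$ is injective on $\ker L_\zeta$, a min-max value that vanishes at $\zeta$ is negative for all larger $\zeta$. The number we seek is therefore $n_-(\zeta_2)-n_-(\zeta_1)$, where $n_-(\zeta)$ counts the negative eigenvalues of $L_\zeta$.

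Choose smooth real $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$, $\chi_1\in C_c^\infty(U)$, and $\chi_1=1$ near $\overline{\mathcal T}$. Then
$$\ell_\zeta[\phi]\ge\ell_\zeta[\chi_1\phi]+\ell_\zeta[\chi_2\phi]-Ch^2\|\phi\|^2,\qquad\ell_\zeta[\chi_2\phi]\ge c\|\chi_2\phi\|^2 .$$
Thus $n_-(\zeta)$ lies between the numbers of eigenvalues below $0$ and below $Ch^2$ of the Dirichlet problem for $\ell_\zeta$ on $U$.

That problem is a $2\times2$ system with fixed smooth coefficients and semiclassical parameter $h/\zeta$. Its principal symbol is the scalar $(k_x^2+f^2k_\theta^2)/s_++s_-$. The classical Weyl law gives
$$n_-(\zeta)\sim2\Big(\frac{\zeta}{2\pi h}\Big)^2\iint_{\mathcal T}\frac{\pi(\nu^2-1)}{f}\,dx\,d\theta=\frac{\mathcal V\zeta^2}{2\pi h^2}.\qquad∎$$

### 3.5 Comparing determinants

We use these standard properties of the regularized determinant on the Schatten class $\mathfrak S_3$ [10, §XI.9]:
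$$|{\det}_3(1+B)|+\|{\det}_3(1+B)\,(1+B)^{-1}\|\le e^{C(1+\|B\|_3^3)}, \tag{12}$$
$$\partial_\tau\log{\det}_3(1+B_\tau)=\operatorname{tr}\big(B_\tau^2(1+B_\tau)^{-1}\partial_\tau B_\tau\big). \tag{13}$$
For a holomorphic family $B(z)$, the order of a zero of the determinant is the algebraic multiplicity of that point for $1+B$. This multiplicity is unchanged by invertible holomorphic factors [13].

Let $Z=\{\frac14<|z|<4,\ \frac\pi8<\arg z<\frac{7\pi}8\}$.

**Proposition 3.6.** *For small $h$ there are holomorphic functions $d_0,d_1$ on $Z$ whose zeros are the eigenvalues of $P_0,P_1$, with algebraic multiplicity, and which have the following properties.*

- *The functions $u_j=h^2\log|d_j|$ are bounded in $L^1_{\rm loc}(Z)$, and $u_1-u_0\to0$ in $L^1_{\rm loc}(Z)$ as $h\to0$.*
- *On $Z$ we have $\|WP_1(z)^{-1}W\|\le e^{Ch^{-2}}/|d_1(z)|$.*

*The same holds on the mirror image of $Z$ in the lower half-plane.*

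*Proof.* Put $\chi=\sqrt2\,\chi_1\omega$. Then $s_-+\chi^2\ge c\,\omega^2$, and (8) gives $cW^2\le S_\tau+\chi^2\le CW^2$. Hence
$$\tilde P_\tau(z)=hD_\tau-z(S_\tau+\chi^2)$$
is invertible on $Z$. Taking imaginary parts shows that $\|W\tilde P_\tau^{-1}W\|\le C$.

Let $\psi=\tilde P_\tau^{-1}WF$. Then $\|W\psi\|+\|hD_\tau\psi\|\le C\|F\|$. Since $h|\nabla\chi|\le Ch^{2/3}$, ellipticity on $U$ gives
$$\|\chi\psi\|+h\|\nabla(\chi\psi)\|\le C\|F\|.$$
The $j$th Dirichlet eigenvalue of the Laplacian on $U$ is at least $cj$. So the $j$th singular value of $\chi\tilde P_\tau^{-1}W$ is at most $C(1+h^2j)^{-1/2}$. With (8), the operator $B_\tau(z)=z\chi\tilde P_\tau(z)^{-1}\chi$ therefore satisfies
$$\|B_\tau\|_3\le Ch^{-2/3},\qquad\|\partial_\tau B_\tau\|_3\le Ch^{1/3}h^{-2/3}. \tag{14}$$

Define
$$d_\tau={\det}_3(1+B_\tau)={\det}_3(1+z\tilde P_\tau^{-1}\chi^2).$$
Since $P_\tau=\tilde P_\tau(1+z\tilde P_\tau^{-1}\chi^2)$, its zeros are as stated. The second property follows from (12), (14) and
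$$P_\tau^{-1}=\tilde P_\tau^{-1}-z\tilde P_\tau^{-1}\chi(1+B_\tau)^{-1}\chi\tilde P_\tau^{-1}.$$

For the first property, note that the $u_j$ are subharmonic, and uniformly bounded above by (12). Fix $z\in Z$ off the imaginary axis. By (11), the operator $(1+B_\tau)^{-1}=1-z\chi P_\tau^{-1}\chi$ is bounded uniformly in $\tau$ and small $h$.

It follows that each eigenvalue $\mu$ of $B_\tau$ satisfies $|1+\mu|\ge c$, so that
$$\big|\log|(1+\mu)e^{-\mu+\mu^2/2}|\big|\le C|\mu|^3 .$$
Weyl's inequality $\sum|\mu|^3\le\|B_\tau\|_3^3$ now gives $|u_j(z)|\le C$. Furthermore, (13) and (14) give $|u_1(z)-u_0(z)|\le Ch^{1/3}$.

A sequence of subharmonic functions on a connected open set, uniformly bounded above, either tends to $-\infty$ locally uniformly or has a subsequence that converges in $L^1_{\rm loc}$ [14, Theorem 4.1.9]. Hence the $u_j$ are precompact in $L^1_{\rm loc}(Z)$. Their difference tends to zero almost everywhere, and so it tends to zero in $L^1_{\rm loc}(Z)$.

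The sign of $\operatorname{Im}z$ played no role in this proof. ∎

Applying the Laplacian to $u_1-u_0$, we find that the eigenvalue counting measures of $P_1$ and $P_0$, multiplied by $h^2$, have the same weak limit on $Z$. By Proposition 3.5, this limit is $\pi^{-1}\mathcal V\zeta\,d\zeta$ on the axis $z=i\zeta$.

By §3.3, the non-real eigenvalues of $P_1$ with $1<|z|\le2$ lie within $Ch^{1/3}$ of that axis. Taking $h=1/\Lambda$, we obtain
$$n(2\Lambda)-n(\Lambda)=\frac{3\mathcal V}{2\pi}\Lambda^2+o(\Lambda^2).$$
Dyadic summation completes the proof of Theorem 2.1. ∎

## 4 Proof of Theorem 2.2

### 4.1 The resolvent on $\mathcal H$

Since $\Pi_{\bar E}$ is the adjoint of $\Pi_E$, the space $\mathcal H$ is the intersection of the kernels of $\Pi_E$ over all exceptional $E$. It is therefore invariant under the resolvent. The restriction $\mathcal R(E)=(H-E)^{-1}|_{\mathcal H}$ is holomorphic at every exceptional eigenvalue, so $H|_{\mathcal H}$ has real spectrum.

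In this section, norms of operators on $\mathcal H$ refer to $\|\cdot\|_{\mathcal K}$. We write $\langle E\rangle=(1+|E|^2)^{1/2}$.

**Lemma 4.1.** *Let $E$ lie in a fixed compact set or in the double sector $|\operatorname{Re}E|\ge|E|/4$. Then for $\psi\in\mathcal H\cap\operatorname{Dom}H$,*
$$[\psi|\psi]\ge c\big(\|\psi\|_{\mathcal K}^2+\langle E\rangle^{-2/3}\|\psi\|^2\big)-C\langle E\rangle^{-2}\|(H-E)\psi\|_{\mathcal K}^2 . \tag{15}$$
*Moreover, for all non-real $E$,*
$$\|\mathcal R(E)\|\le C/|\operatorname{Im}E|. \tag{16}$$

*Proof.* For large $E$ in the double sector, (15) follows from (7) and (9). Near a point that is not an exceptional eigenvalue, it follows from Lemma 3.3. Near an exceptional eigenvalue it holds because $\mathcal R(E)$ is bounded there and the graph norm of $H$ dominates $\|\psi\|$. A covering argument completes the proof of (15).

Together with (2), this gives (16) on the same sets. It remains to treat large $E$ in the two sectors $|\operatorname{Re}E|<|E|/4$.

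By Proposition 3.6 and (7),
$$\log\|\mathcal R(z/h)\|\le h^{-2}(C-u_1(z))$$
on $Z$ and on its mirror image. The left side is subharmonic, and $u_1$ is bounded in $L^1_{\rm loc}$. Averaging over small discs centered on $|z|=1$ gives $\|\mathcal R(E)\|\le e^{C|E|^2}$ for large $E$ in the two sectors.

These sectors have opening less than $\pi/2$. After removing a disc about the origin, $E\mathcal R(E)$ is bounded on their boundaries. By the Phragmén–Lindelöf principle it is bounded inside. ∎

### 4.2 Obtaining positivity

Let $\psi\in\mathcal H$. As $y\to\infty$, the vectors $-iy\mathcal R(iy)\psi$ stay bounded. For $\phi\in\operatorname{Dom}H$,
$$[\phi|-iy\mathcal R(iy)\psi-\psi]=-[H\phi|\mathcal R(iy)\psi]\to0 .$$
So these vectors converge weakly to $\psi$. In particular, $\mathcal H\cap\operatorname{Dom}H$ is dense in $\mathcal H$.

Put $F(E)=[\psi|\mathcal R(E)\psi]$. On the line $\operatorname{Im}E=\eta\in(0,1]$, inequality (15) gives
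$$\operatorname{Im}F(E)=\eta\,[\mathcal R(E)\psi|\mathcal R(E)\psi]\ge-C\eta\|\psi\|^2_{\mathcal K}.$$
By (16), $F$ is bounded above that line, so the lower bound persists there by the maximum principle. Letting $\eta\to0$ yields $\operatorname{Im}F\ge0$ in the upper half-plane. The Herglotz representation now gives a positive measure $\mu_\psi$ with
$$F(E)=\int\frac{d\mu_\psi(s)}{s-E},\qquad\mu_\psi(\mathbb R)=\lim_{y\to\infty}-iyF(iy)=[\psi|\psi].$$
Thus the Dirac form is nonnegative on $\mathcal H$.

By (16), the Helffer–Sjöstrand formula
$$\beta(H)=\frac1\pi\int_{\mathbb C}\bar\partial\tilde\beta(E)\,\mathcal R(E)\,d^2E,\qquad\beta\in C_c^\infty(\mathbb R), \tag{17}$$
with $\tilde\beta$ an almost analytic extension, defines an algebra homomorphism into the bounded operators on $\mathcal H$ [8]. It satisfies $H\beta(H)=(s\beta)(H)$, and $\|\beta(H)\|\le C_J\|\beta\|_{C^2}$ for $\beta$ supported in a compact interval $J$.

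If $\beta(0)=1$, then $\beta(H/\Lambda)\to1$ strongly as $\Lambda\to\infty$, by (16) and dominated convergence. Inserting the representation of $F$ into (17) gives
$$[\beta(H)\psi|\beta(H)\psi]=\int|\beta|^2\,d\mu_\psi . \tag{18}$$

### 4.3 Obtaining uniform positivity

We show that a state of large real energy penetrates only a thin layer of the time machine. States of very different energies are then almost orthogonal there.

Let $g=\max(\nu-1,0)$ and $I(\psi)^2=\langle\psi,g|S|\psi\rangle$. In this subsection $\psi_\pm=\frac12(1\pm\alpha_3)\psi$. For real $E$ put $h=1/\langle E\rangle$ and
$$\mathcal N_E(\psi)=\|\psi\|_{\mathcal K}+h^{1/3}\|\psi\|+h^{-1/3}I(\psi).$$

**Lemma 4.2.** *There is $C_1\ge1$ such that for all real $E$ and $\psi\in\mathcal H\cap\operatorname{Dom}H^2$,*
$$\mathcal N_E(\psi)\le C_1[\psi|\psi]^{1/2}+C_1\,\mathcal N_E\big(h(H-E)\psi\big).$$

*Proof.* The first two terms of $\mathcal N_E(\psi)$ are controlled by (15). For $|E|\le1$ so is the third, since $I(\psi)\le C\|\psi\|_{\mathcal K}$.

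For $|E|\ge1$ we use the identity
$$Dg\alpha_3+g\alpha_3D=g(D\alpha_3+\alpha_3D)-i(\alpha_1g_x+f\alpha_2g_\theta)\alpha_3 .$$
The first term on the right is a matrix bounded by $Cg\le C|S|$. The second is bounded and exchanges the two eigenspaces of $\alpha_3$. Since $\|\psi_+\|\le\|\psi\|_{\mathcal K}$, it follows that
$$|\operatorname{Re}\langle g\alpha_3\psi,D\psi\rangle|\le C\|\psi\|_{\mathcal K}\|\psi\| .$$
On $\mathcal T$ we have $\alpha_3S=|S|$. Substituting $D\psi=ES\psi+S(H-E)\psi$ therefore gives
$$|E|\,I(\psi)^2\le I(\psi)\,I((H-E)\psi)+C\|\psi\|_{\mathcal K}\|\psi\| .$$
Hence
$$h^{-1/3}I(\psi)\le Ch^{-1/3}I\big(h(H-E)\psi\big)+C\big(\|\psi\|_{\mathcal K}+h^{1/3}\|\psi\|\big),$$
which proves the lemma. ∎

Fix $\epsilon=1/(4C_1)$. Choose $\beta\in C_c^\infty(-1,1)$ with $\beta\ge0$ and $\sum_{j\in\mathbb Z}\beta(\cdot-j)=1$, and put
$$\beta_j(s)=\beta(\epsilon^{-1}\operatorname{arsinh}s-j),\qquad E_j=\sinh(\epsilon j),\qquad h_j=1/\cosh(\epsilon j).$$
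On the support of $\beta_j$ we have $h_j|s-E_j|\le2\epsilon$. For $\psi\in\mathcal H$ let
$$\psi_j=\beta_j(H)\psi,\qquad c_j=[\psi_j|\psi_j]^{1/2},\qquad\psi_j^{(n)}=\big(h_j(H-E_j)\big)^n\psi_j .$$

By (18),
$$\sum_j c_j^2\le[\psi|\psi],\qquad[\psi_j^{(n)}|\psi_j^{(n)}]^{1/2}\le(2\epsilon)^nc_j .$$
The $C^2$ bound on the functional calculus shows that, for fixed $j$, the graph norm of $\psi_j^{(n)}$ is $O(n^2(2\epsilon)^n)$. The same then holds for $\mathcal N_{E_j}(\psi_j^{(n)})$. Since $2\epsilon C_1=\frac12$, iterating Lemma 4.2 yields
$$\mathcal N_{E_j}(\psi_j)\le2C_1c_j .$$

For $|j|\ge|k|$ it follows that
$$|\langle\psi_{j,-},g\,\psi_{k,-}\rangle|\le I(\psi_j)\|\psi_k\|\le C(h_j/h_k)^{1/3}c_jc_k\le Ce^{-\epsilon(|j|-|k|)/3}c_jc_k .$$
Suppose that $\psi$ lies in the range of one of the operators (17). Then $\psi=\sum_j\psi_j$ is a finite sum, and Schur's test gives
$$\|\psi\|_{\mathcal K}^2=[\psi|\psi]+2\langle\psi_-,g\psi_-\rangle\le[\psi|\psi]+C\sum_jc_j^2\le C[\psi|\psi]. \tag{19}$$
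Such $\psi$ are dense in $\mathcal H$, so (19) holds on all of $\mathcal H$.

### 4.4 Self-adjointness and the Cauchy problem

By (19), $\mathcal H$ is a Hilbert space under the Dirac form. By the Riesz representation theorem, $\mathcal K$ is the direct sum of $\mathcal H$ and its Dirac-orthogonal complement. That complement is the closed space $\mathcal F+\mathcal U$. The Riesz projections show that this last sum is direct and orthogonal.

The operator $H|_{\mathcal H}$ is symmetric and has $\pm i$ in its resolvent set, so it is self-adjoint. The eigenvectors of regular eigenvalues lie in $\mathcal H$.

Suppose that some $E_0\in\Sigma$ were not in the spectrum of $H|_{\mathcal H}$. By Lemma 3.3 and (2), the resolvent on all of $\mathcal K$ is $O(1/|\operatorname{Im}E|)$ in a small disc about $E_0$. Take $\tilde\beta$ supported in that disc, with $\beta(E_0)=1$. Then (17) defines a bounded operator $\beta(H)$ on $\mathcal K$.

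This operator annihilates every vector on which the resolvent is holomorphic in the disc. So it vanishes on $\mathcal H$, on $\mathcal F$ and on $\mathcal U$. But $\beta(H)\psi_n-\psi_n\to0$ for a Weyl sequence $\psi_n$ at $E_0$, by dominated convergence. This contradiction identifies the spectrum of $H|_{\mathcal H}$.

Finally let $\psi(t)$ be a solution. Its pairings with the root space of an eigenvalue $E$ solve a finite linear system of ODEs. They have the form $e^{-i\bar Et}$ times a polynomial.

If $\psi(0)=0$, these pairings vanish, so $\psi(t)\in\mathcal H$. Pairing with $e^{-itH}\phi$ for $\phi\in\mathcal H\cap\operatorname{Dom}H$ then gives $\psi(t)=0$.

If $\psi$ grows subexponentially, the pairings vanish for all non-real $E$. This means that $\psi(0)\in\mathcal H\oplus\mathcal F$. Conversely, $e^{-itH}$ is unitary on $\mathcal H$ and polynomially bounded on $\mathcal F$. This completes the proof of Theorem 2.2. ∎

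## 5 Connection with the hydrogenic spectra: proof of Theorem 2.3

### 5.1 Absence of exceptional eigenvalues below $E_*$

**Proposition 5.1.** *Assume (5) and $G>0$. For every $\kappa$, every eigenvalue $E\in\mathbb C$ with $|E|\le E_*$ is regular.*

*Proof.* Put $b=\sqrt{a^2+Q^2-M^2}\ge a$, and define $\xi$ by $r=M+b\sinh\xi$. Then $\sqrt\Delta=b\cosh\xi$ and $d\xi=f\,dx$. Primes denote derivatives in $\xi$. For an eigenvector $\psi$ let
$$\rho(\xi)=\int_0^\pi|\psi|^2d\theta,\qquad\varsigma(\xi)=\int_0^\pi\cos^2\theta\,|\psi|^2d\theta .$$
Since $1-\sin\theta\ge\frac12\cos^2\theta$,
$$[\psi|\psi]\ge\int\Big(\big(f^{-1}-a\big)\rho+\frac a2\,\varsigma\Big)d\xi . \tag{20}$$
We show that $\rho$ cannot concentrate where $f^{-1}<a$.

*Step 1: a differential inequality.* The eigenvalue equation is $(\mathcal D-V)\psi=0$, where
$$\mathcal D=-i\alpha_1\partial_\xi+mr\alpha_4+\sigma_1\otimes T(E),\qquad V=\frac{E-q}f=\frac{r(Er-\gamma)-a(\kappa-aE)}{\sqrt\Delta}.$$
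Applying $\mathcal D+V$ gives
$$\psi''=\big(T(E)^2+m^2r^2-V^2-im\sqrt\Delta\,\alpha_1\alpha_4+i\alpha_1V'\big)\psi .$$
Here
$$T(E)^2=\mathfrak a^2-\kappa^2+(\kappa-aE)^2+a^2(m^2-E^2)\cos^2\theta+K,$$
where $K$ is a matrix function of norm at most $a|E|+ma$.

By Lemma 3.1 we may test this equation against $\psi$ times a nonnegative cutoff in $\xi$. Using $\mathfrak a^2\ge\kappa^2$, we obtain, in the sense of distributions,
$$\tfrac12\rho''\ge\Big(\operatorname{Re}\big[(\kappa-aE)^2-V^2\big]-a|E|-ma-m\sqrt\Delta-|\operatorname{Im}V'|\Big)\rho-a^2|E|^2\varsigma .$$

The condition $2M\le Q$ implies $\Delta\ge a^2+\frac34r^2$. By Cauchy–Schwarz,
$$(\operatorname{Re}V)^2\le(\kappa-a\operatorname{Re}E)^2+\tfrac43(|Er|+|\gamma|)^2 .$$
Also $\operatorname{Im}V=f^{-1}\operatorname{Im}E$ and $f^{-2}-a^2\ge-\frac54Q^2$. Thus $\kappa$ drops out:
$$\operatorname{Re}\big[(\kappa-aE)^2-V^2\big]\ge-\tfrac43(|Er|+|\gamma|)^2-\tfrac54Q^2|E|^2 .$$

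Let $\delta=Q/b\le\frac1{50}$. On $|\xi|\le9\delta$ we have $|r|\le10Q$, $\sqrt\Delta\le2a$, and
$$|(f^{-1})'|=\big|2r-(r^2+a^2)(r-M)/\Delta\big|\le a .$$
By (5) and $|E|\le a/(1000Q^2)$,
$$\frac{Q^2}{a^2}\Big(\tfrac43(10Q|E|+|\gamma|)^2+\tfrac54Q^2|E|^2+2a|E|+3ma\Big)\le\tfrac43(0.03)^2+\tfrac54\cdot10^{-6}+0.002+0.0012<\tfrac1{200}.$$
With $k=a/(10Q)$ we conclude that
$$\rho''+k^2\rho\ge-2a^2|E|^2\varsigma\qquad\text{on }|\xi|\le9\delta. \tag{21}$$

*Step 2: integration.* Let $d=6\delta$, $J=\{|\xi|\le3\delta\}$ and $J'=\{3\delta\le|\xi|\le9\delta\}$. We use the identity
$$\rho(\xi+d)+\rho(\xi-d)-2\cos(kd)\rho(\xi)=\int_{-d}^d\frac{\sin k(d-|s|)}k\,(\rho''+k^2\rho)(\xi+s)\,ds .$$
Since $kd\le0.6$, the kernel lies between $0$ and $d$, and $2\cos(kd)\ge1$. Inserting (21) and integrating over $\xi\in J$ gives
$$\int_{J'}\rho\ge\int_J\rho-2a^2|E|^2d^2\int\varsigma .$$

From $a\sqrt\Delta\le\frac12(a^2+\Delta)$ we get
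$$f^{-1}-a\ge\frac{(r+M)^2-\frac54Q^2}{2b\cosh\xi}.$$
Off $J$ we have $|r+M|\ge2Q$. So with $\eta=5Q^2/(8b)$, the function $f^{-1}-a$ is at least $-\eta$ on $J$, at least $\eta$ on $J'$, and positive elsewhere. Now (20) yields
$$[\psi|\psi]\ge\Big(\frac a2-2\eta a^2|E|^2d^2\Big)\int\varsigma\ge\Big(\frac12-45\cdot10^{-6}\Big)a\int\varsigma>0.\qquad∎$$

Condition (5) implies $m\le E_*$, and all real eigenvalues lie in $(-m,m)$. Hence $\mathcal F=\{0\}$.

### 5.2 Obtaining bound states with prescribed winding numbers

We work in case (N), and also allow $G=0$ with $\gamma\ne0$. Fix $\kappa$ and a branch $\lambda(E)$.

For $|E|<m$, the limiting systems of (3) at $x=\pm\infty$ are hyperbolic. So there are solutions $R^\pm$, unique up to factors, that decay exponentially at $\pm\infty$. Normalize their Prüfer angles by
$$\Omega^-(-\infty)=-\pi+\arccos(E/m),\qquad\Omega^+(+\infty)=-\arccos(E/m),$$
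and put $\Phi(E)=\Omega^-(0)-\Omega^+(0)$. A bound state with winding number $N_\Omega$ exists exactly when $\Phi(E)=-2\pi N_\Omega$.

Written in the variable $r$, the coefficients of (3) depend analytically on $(E,G)$ in the supremum norm, also near $G=0$. The usual integral equation for decaying solutions then shows that $\Phi$ is analytic in $(E,G)$.

**Proposition 5.2.** *We have $\Phi(E)\to\mp\infty$ as $E\to\pm m$. At the energy of a bound state $\psi=R\otimes Y$,*
$$\partial_E\Phi=-2\,[\psi|\psi]/|R(0)|^2. \tag{22}$$

*Proof.* Up to a bounded term, $\Phi$ is the increment of $\Omega^-$ over $x<0$ plus that of $\Omega^+$ over $x>0$.

Let $m/2\le E<m$, and let $r_0$ be large. On $|r|\le r_0$ all increments are uniformly bounded. On $|r|\ge r_0$, the right side of (4) is negative whenever $\cos\Omega=0$. These lines are one-way barriers, so $\Omega$ increases by at most $\pi$ on any interval in that region.

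At the end where $(mM-\gamma)/r>0$, equations (4) and (6) give
$$\partial_x\Omega\le2(m-E)-c/|r| .$$
Integrating over $r_0\le|r|\le L$ shows that $\limsup_{E\to m}\Phi(E)\le C-c\log L$ for every $L$. The limit $E\to-m$ is treated in the same way, with reversed inequalities, at the end where $(mM+\gamma)/r>0$.

For (22), let a dot denote $\partial_E$ and write $R^\pm=(u,v)^T$. Then $u\dot v-v\dot u=\frac12|R^\pm|^2\dot\Omega^\pm$. Equation (3) gives
$$\partial_x(u\dot v-v\dot u)=-R^\pm\cdot(1-f\dot\lambda\,\sigma_1)R^\pm,\qquad\dot\lambda=-a\langle Y,\sin\theta\,\sigma_1Y\rangle .$$
At a bound state we may take $R^+=R^-=R$, and the right side of the first identity equals $-\int_0^\pi\psi^*S\psi\,d\theta$. Integrating over the two half-lines and adding gives (22). ∎

By the intermediate value theorem, every $N_\Omega\in\mathbb Z$ occurs.

Under (5), we have $[\psi|\psi]>0$ for every bound state. For $G>0$ this is Proposition 5.1, and for $G=0$ it holds because $S>0$ almost everywhere. By (22), $\Phi$ crosses each level $-2\pi N_\Omega$ only downward. It therefore crosses each level exactly once, at an energy that increases strictly with $N_\Omega$.

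Condition (5) persists when $G$ decreases, so the analytic implicit function theorem applies down to $G=0$. There (3) and (4) are the z$G$KN equations of [15]. This completes the proof of Theorem 2.3. ∎

## 6 Summary and Outlook

We have shown that the closed timelike curves of the Kerr–Newman spacetime make the Dirac equation ill-posed for every $G>0$, and we have counted the modes responsible. Requiring that solutions not grow exponentially removes them. What remains is, up to finitely many dimensions in each azimuthal sector, a Hilbert space with a self-adjoint hamiltonian.

For hydrogen parameters nothing else has to be removed, and each energy level differs from its z$G$KN value by $O(G)$. This justifies the zero-gravity approximation of [15, 16]. It also shows in what sense that limit is singular, since infinitely many eigenvalues escape to infinity as $G\to0$.

Several questions remain open.

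- We have not treated the extremal black hole interior or the balanced naked case $|\gamma|=mM$. In both, eigenvalues in the essential spectrum would need separate attention.
- We do not know whether the constant in (19) can be chosen independently of $\kappa$.
- As $G\to0$ with $Q_0\neq0$, one has $\mathcal V\sim\pi Q^4/(2a^2)$. A formal oscillator approximation at the ring suggests that, for fixed $\kappa$, the non-real eigenvalues cluster at $\pm2ina/Q^2$, $n=1,2,\dots$. We have not proved this. It would show that $E_*$ has the optimal order of magnitude.
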